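\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}
\calclayout

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Medians on non-self-similar Sierpi\'nski sponges]{Medians and Poincar\'e inequalities on non-self-similar Sierpi\'nski sponges: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique and Gong proved that a compact uniform domain in $\R^d$ still supports a $1$-Poincar\'e inequality after a sparse family of co-uniform obstacles is removed, provided that the projections of the obstacles are summably small. We give a short, self-contained proof of their theorem in its full generality.

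Earlier arguments construct families of curves or pass through relative isoperimetric inequalities. Ours uses Fubini's theorem to compare the medians of a function on neighboring cubes, and then sums a telescoping series.
\end{abstract}

\maketitle

\section{Introduction}

A Poincar\'e inequality, as studied by Heinonen and Koskela \cite{HeK}, bounds the oscillation of a function on a ball by an average of its gradient. On a domain in $\R^d$, the usual proof applies the inequality on small cubes and adds the results along chains. A closed set with empty interior contains no cubes, so this proof does not appear to be available there.

Some such sets nevertheless support the strongest of these inequalities, the one with exponent $p=1$. Mackay, Tyson, and Wildrick \cite{MTW} determined which non-self-similar Sierpi\'nski carpets do so. Eriksson-Bique and Gong \cite{EG22} extended the sufficient condition to all dimensions and to holes of very general shape, having treated the exponents $p>1$ in \cite{EG21}.

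We show that the usual proof does apply to these sets, once averages are replaced by medians.

\subsection{Sponges formed by removing obstacles}

We recall the setting of \cite{EG22}; uniform and co-uniform sets are defined in Section \ref{sec:uniform}. Let $d\ge 2$, let $\Omega\subset\R^d$ be a compact set of positive diameter, and let $\mathbf n=(n_k)_{k\ge1}$ be a sequence of positive integers. Put $s_0=\diam\Omega$ and $s_k=s_{k-1}/n_k$. For each $k\ge1$ let $\mR_k$ be a family of domains, which we call the \emph{obstacles of generation $k$}.

\begin{definition}\label{def:sparse}
The obstacles are {\sc uniformly $\mathbf n$-sparse} in $\Omega$, with constants $A,L\ge1$ and $\delta\in(0,1)$, if every $R\in\mR_k$ satisfies
\begin{enumerate}
\item $R\subset\Omega$;
\item $R$ is $A$-co-uniform, and $\Omega$ is $A$-uniform;
\item $\diam R\le Ls_k$;
\item $\dist(R,\Omega^c)\ge\delta s_{k-1}$;
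\item $\dist(R,R')\ge\delta s_{k-1}$ for every other obstacle $R'$ of generation at most $k$.
\end{enumerate}
\end{definition}

Fix linear projections $\pi_1,\dots,\pi_d$ of $\R^d$ onto hyperplanes, whose kernels together span $\R^d$. For example, these may be the orthogonal projections onto hyperplanes with linearly independent normals.

\begin{definition}\label{def:proj}
The obstacles have {\sc small projections} if
\begin{enumerate}
\item[(6)] for all $k\ge1$, $x\in\Omega$, $r\ge s_{k-1}$ and $1\le i\le d$,
\[
\Ha_{d-1}\Big(\pi_i\Big(B(x,r)\cap\bigcup_{R\in\mR_k}R\Big)\Big)\le\frac{Lr^{d-1}}{n_k^{d-1}}.
\]
\end{enumerate}
\end{definition}

The result that we prove is \cite[Theorem 1.3]{EG22}.

\begin{theorem}[Eriksson-Bique--Gong]\label{thm:main}
Suppose that the obstacles are uniformly $\mathbf n$-sparse in $\Omega$ and have small projections, and that
\begin{equation}\label{eq:sum}
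\sum_{k=1}^\infty\frac1{n_k^{d-1}}<\infty.
\end{equation}
Then the set
\[
S=\Omega\setminus\bigcup_{k\ge1}\bigcup_{R\in\mR_k}R,
\]
with the restricted Euclidean metric and Lebesgue measure, is Ahlfors $d$-regular and supports a $1$-Poincar\'e inequality.
\end{theorem}

\begin{remark}[Previous proofs]
For planar square carpets, Theorem \ref{thm:main} is the sufficiency half of \cite[Theorem 1.5]{MTW}, which was proved by an explicit construction of curve families. These carpets have recently been shown to be $W^{1,1}$-extension sets as well \cite{GR}.

The proof of the general case in \cite{EG22} establishes a relative isoperimetric inequality for sets of definite density, extends it to all sets by a covering argument, and concludes with a theorem of Korte and Lahti \cite{KL}. It also relies on a theorem about cutting co-uniform sets out of uniform ones \cite[Theorem 4.22]{EG21}, on volume estimates for boundary collars \cite{BS}, and on a local-to-global theorem \cite{BB}. We use none of these results. Besides Fubini's theorem, we need only the standard facts that Lipschitz functions extend to $\R^d$, are absolutely continuous on lines, and are differentiable almost everywhere.
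\end{remark}

\begin{remark}[Use of the conditions]
Condition (3) plays no part in our proof. Conditions (6) and \eqref{eq:sum} enter only in Step I of Section \ref{sec:proof}, where they fix the scale below which the projections are small enough.
\end{remark}

\subsection{Comparing medians}

Suppose that only a small fraction of the axis-parallel lines through a cube $P$ meet an obstacle inside $P$. The remaining lines cannot control averages of a function $f$, because $f$ may be very large on the part of $P$ that they miss. They do control medians.

Indeed, let $Q,Q'\subset P$ be cubes of size comparable to $P$, on which $f$ has medians $m$ and $m'$. A definite proportion of the pairs $(x,y)\in P\times P$ satisfy $f(x)\ge m$ and $f(y)\le m'$. Most of these pairs are joined by an axis-parallel staircase inside $S$, and integration over the staircases gives
\[
|m-m'|\le C(\diam P)^{1-d}\int_{P\cap S}|\nabla f|.
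\]
This is the estimate that a chaining argument requires, and the gradient is integrated over $S$ alone.

The ingredients have well-known sources. From \cite{EG22} we take the observations that only one large obstacle is visible at each location and scale, that the projections of the smaller ones can be discarded, and that an estimate for sets of definite density is enough. The use of medians to ignore a small exceptional set goes back to John \cite{John} and Str\"omberg \cite{Str}. Averaging over staircases is the method of canonical paths; see for instance \cite{DS}. Chains of cubes in uniform domains appear in the work of Jones \cite{Jones}, and telescoping over scales is standard \cite{HaK}. Our contribution is to combine these into a direct proof.

\subsection{Outline}

Section \ref{sec:prelim} records two elementary facts, on chains and on uniform curves. Section \ref{sec:medians} defines the Poincar\'e inequality and proves the estimate for medians. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

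\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notational convention:} We write $\|x\|=\max_i|x_i|$, and from now on we measure distances and diameters in this norm. A \emph{cube} is a set $Q(x,r)=\{y:\|y-x\|<r\}$; its side is $2r$. Euclidean balls are still denoted $B(x,r)$. Lebesgue measure on $\R^d$ and $\R^{d-1}$ is denoted $\lambda$ and $\lambda_{d-1}$. The letter $C$ stands for constants that may depend on the data of Theorem \ref{thm:main}, but not on the function, point or radius under discussion.

\subsection{Chains in connected sets}

\begin{lemma}\label{lem:chain}
Let $K\subset\R^d$ be bounded and connected, let $a,b\in K$, and let $h>0$. There are points $a=w_0,w_1,\dots,w_N=b$ of $K$ with
\[
\|w_j-w_{j+1}\|<h\quad(0\le j<N),\qquad N+1\le2\Big(1+\frac{\diam K}{h}\Big)^d.
\]
\end{lemma}

\begin{proof}
The points that can be reached from $a$ by steps in $K$ shorter than $h$ form an open and closed subset of $K$, so $b$ is among them. In a chain from $a$ to $b$ with the fewest steps, $\|w_i-w_j\|\ge h$ whenever $|i-j|\ge2$. A half-open cube of side $h$ therefore contains at most two of the $w_j$, and $K$ is covered by at most $(1+\diam K/h)^d$ such cubes.
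\end{proof}

\subsection{Uniform sets}\label{sec:uniform}

We use the version for closed sets, adopted in \cite{EG22}, of a notion due to Martio and Sarvas \cite{MS}.

\begin{definition}\label{def:uniform}
A closed set $U\subset\R^d$ is {\sc $A$-uniform} if any $x,y\in U$ are joined by a curve $\gamma\colon[0,1]\to U$ with $\diam\gamma\le A\|x-y\|$ and
\[
\dist(\gamma(t),U^c)\ge\frac1A\min\{\diam\gamma|_{[0,t]},\,\diam\gamma|_{[t,1]}\}\qquad(0\le t\le1).
\]
An open set $R$ is {\sc $A$-co-uniform} if $R^c$ is $A$-uniform and $\partial R$ is connected.
\end{definition}

Using another norm, such as the Euclidean one, changes only the value of $A$. Every point $w$ on such a \emph{uniform curve} satisfies
\begin{equation}\label{eq:cigar}
\dist(w,U^c)\ge\frac1A\min\{\|w-x\|,\|w-y\|\}.
\end{equation}
The next lemma is a form of the familiar corkscrew and Harnack chain conditions.

\begin{lemma}\label{lem:uniform}
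Let $U$ be $A$-uniform.
\begin{enumerate}
\item[(a)] If $x\in U$ and $0<r<\frac14\diam U$, there is a point $z$ with $\|z-x\|=r$ and $Q(z,r/A)\subset U$.
\item[(b)] If $Q(z,t)$ and $Q(z',t)$ lie in $U$, then $Q(w,\frac{t}{2A})\subset U$ for every point $w$ on a uniform curve from $z$ to $z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $y\in U$ with $\|y-x\|\ge2r$. A uniform curve from $x$ to $y$ contains a point $z$ with $\|z-x\|=r$. Then $\|z-y\|\ge r$, and \eqref{eq:cigar} applies.

(b) If $w$ is within $t/2$ of $z$ or $z'$, then $Q(w,t/2)\subset U$. Otherwise apply \eqref{eq:cigar}.
\end{proof}

\section{Medians on Sierpi\'nski sponges}\label{sec:medians}

In this section $S\subset\R^d$ is any compact set, $\mu=\lambda|_S$, and $\pi_i\colon\R^d\to\R^{d-1}$ is the map that deletes the $i$th coordinate.

\subsection{Definition of the Poincar\'e inequality}

\begin{definition}\label{def:PI}
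The set $S$ supports a {\sc $1$-Poincar\'e inequality} if there are $C,\Lambda\ge1$ such that, for every Lipschitz function $f\colon S\to\R$ and every ball $B=B(x,r)$ with $x\in S$ and radius less than the Euclidean diameter of $S$,
\[
\fint_B|f-f_B|\,d\mu\le Cr\fint_{B(x,\Lambda r)}|\nabla f|\,d\mu,\qquad\text{where }f_B=\fint_Bf\,d\mu.
\]
Here $\nabla f$ is the gradient of a Lipschitz extension of $f$ to $\R^d$.
\end{definition}

Fix such a function $f$, extended to $\R^d$. Put $g=\mathbf 1_S\max_i|\partial_if|$, where a partial derivative that does not exist is read as $0$. Then $g$ is a Borel function, $g\le\mathbf 1_S|\nabla f|$ almost everywhere, and
\begin{equation}\label{eq:ug}
|f(a)-f(b)|\le\int_{[a,b]}g\,ds\qquad\text{for every axis-parallel segment }[a,b]\subset S.
\end{equation}

To obtain the Poincar\'e inequality, it suffices to find $r_*>0$ and $C,\Lambda\ge1$, independent of $f$, such that for all $x\in S$
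\begin{align}
\mu(Q(x,r))&\ge r^d/C&&(0<r\le r_*),\label{eq:goal1}\\
\inf_{c\in\R}\int_{Q(x,r)}|f-c|\,d\mu&\le Cr\int_{Q(x,\Lambda r)}g\,d\lambda&&(r>0).\label{eq:goal2}
\end{align}
Indeed, cubes may be exchanged for balls in both estimates at the cost of changing the constants. As $S$ is bounded, \eqref{eq:goal1} then shows that $\mu(B(x,r))$ is comparable to $r^d$ for all radii up to the diameter of $S$. This is Ahlfors $d$-regularity, and it lets us pass from integrals to averages in \eqref{eq:goal2}. Finally, $\int_B|f-f_B|\,d\mu\le2\int_B|f-c|\,d\mu$ for every $c$.

\subsection{A Euclidean estimate for medians}

For each cube $Q$ fix a \emph{median} $m(Q)$ of the extended function $f$. This is a number such that $Q\cap\{f\ge m(Q)\}$ and $Q\cap\{f\le m(Q)\}$ both have Lebesgue measure at least $\frac12\lambda(Q)$.

Put $\eps=1/(8d\cdot16^{d})$. We call a cube $P$ of side $\ell$ {\sc clear} if
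\[
\lambda_{d-1}(\pi_i(P\setminus S))\le\eps\ell^{d-1}\qquad(1\le i\le d).
\]
These projections are open sets, hence measurable. By Fubini's theorem, a clear cube satisfies $\lambda(P\setminus S)\le\eps\ell^d$, and so $\mu(P)\ge\frac12\ell^d$.

\begin{lemma}\label{lem:median}
If $P$ is a clear cube of side $\ell$, and $Q,Q'\subset P$ are cubes of side at least $\ell/4$, then
\[
|m(Q)-m(Q')|\le\frac{\ell^{1-d}}{\eps}\int_Pg\,d\lambda.
\]
\end{lemma}

\begin{proof}
We may assume that $m(Q)\ge m(Q')$. Choose $x,y\in P$ independently and uniformly at random, and put
\[
p_i=(y_1,\dots,y_i,x_{i+1},\dots,x_d)\qquad(0\le i\le d).
\]
Thus $p_0=x$ and $p_d=y$, and the segment $[p_{i-1},p_i]$ lies on the chord $I_i=P\cap\pi_i^{-1}(\pi_i(p_i))$. Each $p_i$ is uniformly distributed in $P$, so $\pi_i(p_i)$ is uniformly distributed in $\pi_i(P)$. Hence, for $1\le i\le d$,
\[
\mathbb P(I_i\not\subset S)\le\eps\qquad\text{and}\qquad\mathbb E\int_{I_i}g\,ds=\ell^{1-d}\int_Pg\,d\lambda.
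\]
The event that $f(x)\ge m(Q)$ and $f(y)\le m(Q')$ has probability at least $(\frac12\,4^{-d})^2=2d\eps$. With probability at least $d\eps$, therefore, this event occurs and all $d$ chords lie in $S$. In that case \eqref{eq:ug} gives
\[
m(Q)-m(Q')\le f(x)-f(y)\le\sum_{i=1}^d\int_{I_i}g\,ds.
\]
The last sum is always non-negative, so taking its expectation yields
\[
d\eps\,\big(m(Q)-m(Q')\big)\le d\,\ell^{1-d}\int_Pg\,d\lambda.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Choose linear coordinates in which the $i$th axis is the kernel of $\pi_i$. Up to a linear isomorphism of its range, $\pi_i$ then deletes the $i$th coordinate. Passing to these coordinates and to the norm $\|\cdot\|$ changes distances, measures and lengths of gradients by bounded factors. So (1)--(6) continue to hold, with cubes in place of balls, with the same numbers $n_k$ and $s_k$, and with new constants $A,L\ge1$ and $\delta\in(0,1)$. For the same reason it is enough to prove \eqref{eq:goal1} and \eqref{eq:goal2} in these coordinates. We keep the notation $f$, $g$, $m(Q)$ of Section \ref{sec:medians}.

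We count $\Omega^c$ as an obstacle of generation $0$, so that $S$ is the complement of the union of all the obstacles. Each obstacle is open, and its complement is $A$-uniform and is either $\Omega$ or unbounded. By (4) and (5), distinct obstacles of generation at most $k$ are at distance at least $\delta s_{k-1}$.

\medskip
\noindent\textbf{Step I: One obstacle at a time.}
By \eqref{eq:sum} we have $s_k\to0$. For $0<r\le\delta s_0/(10A)$, let $k(r)$ be the largest integer $k\ge1$ with $10Ar\le\delta s_{k-1}$. Let $S(r)$ be the complement of the union of the obstacles of generation at most $k(r)$. Then $k(r)\to\infty$ as $r\to0$, and
\begin{equation}\label{eq:nested}
S\subset S(r')\subset S(r)\qquad\text{for }r'\le r.
\end{equation}

For $x\in S$, the cube $Q(x,5Ar)$ meets at most one obstacle of generation at most $k(r)$. Let $U(x,r)$ be the complement of that obstacle, or $\Omega$ if there is none. This is an $A$-uniform set containing $S(r)$, and
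\begin{equation}\label{eq:local}
U(x,r)\cap Q(x,5Ar)=S(r)\cap Q(x,5Ar).
\end{equation}

Put $h(r)=r/(8A^2)$. We claim that there is $r_*\in(0,\frac14\diam\Omega)$ such that, for all $x\in S$ and $0<r\le r_*$,
\begin{equation}\label{eq:clear}
\text{every cube }P=Q(w,2h(r))\text{ contained in }U(x,r)\cap Q(x,5Ar)\text{ is clear.}
\end{equation}
By \eqref{eq:local}, the set $P\setminus S$ is covered by the obstacles of generations $l>k(r)$. The radius $\rho=10Ar/\delta$ exceeds $5Ar$, and the maximality of $k(r)$ gives $\rho>s_{k(r)}\ge s_{l-1}$ for these $l$. Applying (6) in $Q(x,\rho)$, we get
\[
\lambda_{d-1}(\pi_i(P\setminus S))\le L\rho^{d-1}\sum_{l>k(r)}\frac1{n_l^{d-1}}.
\]
The ratio of $\rho$ to the side of $P$ is the constant $20A^3/\delta$, and the sum tends to $0$ with $r$ by \eqref{eq:sum}. This proves the claim.

\medskip
\noindent\textbf{Step II: Comparing nearby medians.}
For $x\in S$ and $0<r\le r_*$, Lemma \ref{lem:uniform}(a) gives a point $z=z(x,r)$ with $\|z-x\|=r$ and $Q(z,r/A)\subset U(x,r)$. By \eqref{eq:local},
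\begin{equation}\label{eq:deep}
Q(z,r/A)\subset S(r)\cap Q(x,2r).
\end{equation}
The smaller cube $Q(z,2h(r))$ is clear by \eqref{eq:clear}. Hence $\mu(Q(x,2r))\ge\frac12(4h(r))^d$, which proves \eqref{eq:goal1}.

Define
\[
f_r(x)=m\big(Q(z(x,r),h(r))\big),\qquad G_r(x)=r^{1-d}\int_{Q(x,5Ar)}g\,d\lambda.
\]
We claim that if $x,y\in S$, $\|x-y\|\le r\le r_*$ and $r'\in\{r,r/2\}$, then
\begin{equation}\label{eq:key}
|f_r(x)-f_{r'}(y)|\le CG_r(x).
\end{equation}

Write $z=z(x,r)$, $z'=z(y,r')$, $h=h(r)$ and $U=U(x,r)$. Then $\|z-z'\|\le3r$. By \eqref{eq:deep} and \eqref{eq:nested}, the cubes $Q(z,\frac r{2A})$ and $Q(z',\frac r{2A})$ both lie in $S(r)\subset U$. Let $\gamma$ be a uniform curve from $z$ to $z'$ in $U$, so that $\diam\gamma\le3Ar$. For $w\in\gamma$, the cube $Q(w,2h)$ lies in $U$ by Lemma \ref{lem:uniform}(b). It also lies in $Q(x,5Ar)$, because $r+3Ar+2h\le5Ar$. By \eqref{eq:clear} it is clear.

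Lemma \ref{lem:chain} gives points $z=w_0,\dots,w_N=z'$ on $\gamma$, with steps shorter than $h$ and with $N+1\le2(1+24A^3)^d$. In the sequence
\[
Q(w_0,h),\ Q(w_1,h),\ \dots,\ Q(w_N,h),\ Q(z',h(r')),
\]
the cube $Q(w_j,h)$ and its successor both lie in the clear cube $Q(w_j,2h)$, and both have at least a quarter of its side. By Lemma \ref{lem:median}, their medians differ by at most $CG_r(x)$. The first median is $f_r(x)$ and the last is $f_{r'}(y)$, so \eqref{eq:key} follows by adding the $N+1$ differences.

\medskip
\noindent\textbf{Step III: Small radii.}
Let $0<r\le r_*$ and $y\in S$. The number $f_t(y)$ is a median of the continuous function $f$ on a subcube of $Q(y,2t)$, so $f_t(y)\to f(y)$ as $t\to0$. Applying \eqref{eq:key} at the point $y$ and the radii $2^{-j}r$ gives
\begin{equation}\label{eq:telescope}
|f(y)-f_r(y)|\le C\sum_{j=0}^\infty G_{2^{-j}r}(y).
\end{equation}
If moreover $x\in S$ and $y\in Q(x,r)$, one more use of \eqref{eq:key} gives
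\[
|f(y)-f_r(x)|\le CG_r(x)+C\sum_{j=0}^\infty G_{2^{-j}r}(y).
\]
By Fubini's theorem,
\[
\int_{Q(x,r)}G_t\,d\mu\le(10A)^d\,t\int_{Q(x,6Ar)}g\,d\lambda\qquad(0<t\le r).
\]
Integrating in $y$ and summing the geometric series, we obtain
\[
\int_{Q(x,r)}|f-f_r(x)|\,d\mu\le Cr\int_{Q(x,6Ar)}g\,d\lambda.
\]
This is \eqref{eq:goal2} for $r\le r_*$.

\medskip
\noindent\textbf{Step IV: Large radii.}
We first check that $S$ is connected. Let $u\colon S\to\{0,1\}$ be locally constant. The boundary of an obstacle $R\subset\Omega$ is connected, and it lies in $S$ because the obstacles are open and at positive distance from one another. Extend $u$ to $\Omega$ by giving it on each such $R$ its value on $\partial R$.

The extension is constant on each of these open sets $R$. Given $x\in S$, choose a cube $Q$ centered at $x$ with $u$ constant on $S\cap Q$. If $y\in Q\cap R$, then the segment $[x,y]$ meets $\partial R$ inside $Q$, so $u(y)=u(x)$. The extension is thus locally constant on the connected set $\Omega$. Hence $u$ is constant, and $S$ is connected.

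Now apply Lemma \ref{lem:chain} to $S$ with $h=r_*$, and use \eqref{eq:key} at each step. This gives $|f_{r_*}(x)-f_{r_*}(y)|\le C\int_Sg\,d\lambda$ for all $x,y\in S$. Together with \eqref{eq:telescope},
\[
|f(y)-f_{r_*}(x)|\le C\int_Sg\,d\lambda+C\sum_{j=0}^\infty G_{2^{-j}r_*}(y).
\]
Fubini's theorem gives $\int_SG_t\,d\mu\le(10A)^dt\int_Sg\,d\lambda$, and $\mu(S)<\infty$. Therefore
\[
\int_S|f-f_{r_*}(x)|\,d\mu\le C\int_Sg\,d\lambda.
\]
Put $\Lambda=6A+\diam(S)/r_*$. For $r>r_*$ we have $S\subset Q(x,\Lambda r)$ and $1<r/r_*$, so the last estimate implies \eqref{eq:goal2} for these radii too. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}[Upper gradients]
The proof of \eqref{eq:goal2} uses only that $f$ is continuous on $\R^d$ and that $g$ is a non-negative Borel function which vanishes off $S$ and satisfies \eqref{eq:ug}. After a Tietze extension, it therefore applies to any continuous function on $S$ and any of its upper gradients. This gives the Poincar\'e inequality in the form used in \cite{HeK}.
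\end{remark}

\end{document}
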